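\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2cm,a4paper]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sn}{sn}

\title{Serrin-type overdetermined problems in space forms without boundary regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a bounded domain in hyperbolic space, in Euclidean space or in a hemisphere is a geodesic ball if it carries a solution of $\sigma_k(D^2u+KuI)=C_n^k$ such that $u\to0$ and $|Du|\to c_0>0$ at the boundary. No regularity of the boundary and no bound on $D^2u$ are assumed. The same holds for admissible solutions of Hessian quotient equations with any Dirichlet constant larger than $\inf u$ and, when $Ku\ge0$, for a class of quotients of sum Hessian operators. The proof uses a Rellich-Pohozaev type identity coming from a divergence free tensor, and a uniform bound for the curvature integrals of level sets.
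\end{abstract}

\maketitle

\section{Introduction}
A theorem of Serrin \cite{Serrin} says that balls are the only bounded $C^2$ domains $\Omega\subset\mathbb R^n$ on which $\Delta u=n$ has a solution with
\begin{equation}\label{classical}
u=0\quad\text{and}\quad u_\gamma=c_0>0\quad\text{on }\partial\Omega,
\end{equation}
where $\gamma$ is the outer unit normal. Serrin used moving planes. Weinberger \cite{Weinberger} found a second proof, based on a P function and an integral identity. Both methods have been carried over to space forms \cite{CV,KP,QX}. The equation $\sigma_k(D^2u)=C_n^k$ in $\mathbb R^n$ was treated by Brandolini, Nitsch, Salani and Trombetti \cite{BNST}. For moving plane results on fully nonlinear equations in regular domains, see \cite{Minlend,SS,WB}.

Gao, Jia and Yan \cite{GJY} proved that if $\Omega\subset\mathbb H^n$ is a bounded $C^2$ domain and $u\in C^3(\Omega)\cap C^2(\overline\Omega)$ satisfies $\sigma_k(D^2u-uI)=C_n^k$ and \eqref{classical}, then $\Omega$ is a geodesic ball. Gao, Jia and Zhang \cite{GJZ} passed to Hessian quotients. Gao, Ma and Yang \cite{GMY} allowed a nonzero Dirichlet constant in a space form of curvature $K$, assuming that the domain is star-shaped in the quotient case. The most general result of this line known to us is due to Cheng and Han \cite{CH}. With $E_j=\sigma_j/C_n^j$ evaluated at $D^2u+KuI$ and $a\ge0$, they treat
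\begin{equation}\label{CHeq}
\frac{E_k+aE_{k-1}}{E_l+aE_{l-1}}=1\qquad\text{and}\qquad E_k+aE_{k-1}=1+a,
\end{equation}
and they replace star-shapedness by a bound on the Dirichlet constant. All these papers need a $C^2$ boundary and a solution which is at least $C^2$ up to it. In addition, \cite{CH,GMY} assume $Ku\ge0$. This excludes zero Dirichlet data in the hemisphere and positive Dirichlet data in $\mathbb H^n$.

For the Laplacian and for quasilinear equations in $\mathbb R^n$, regularity of the boundary is known to be unnecessary. Garofalo and Lewis \cite{GL} considered an arbitrary bounded domain and asked only that $u\to0$ and $|Du|\to c_0$ at the boundary; see also \cite{CWZ,Vogel}. Figalli and Zhang \cite{FZ} treated a distributional formulation for the Laplacian on a class of sets of finite perimeter. F\"oldes \cite{Foldes} studied fully nonlinear equations on nonsmooth domains having a reflection symmetry. We know of no result for Hessian equations of order $k\ge2$ on arbitrary domains, even in $\mathbb R^n$. The purpose of this paper is to prove one.

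Let $n\ge2$, and let $\mathbb M^n$ be $\mathbb H^n$, $\mathbb R^n$ or the open hemisphere $\mathbb S^n_+$. Accordingly, put $K=-1,0,1$ and $\sn r=\sinh r,\ r,\ \sin r$. A \emph{bounded domain} is a nonempty connected open set with compact closure in $\mathbb M^n$; nothing is assumed about its boundary. Given $b\in\mathbb R$ and $c_0>0$, we impose
\begin{equation}\label{bc}
u(x)\to b\quad\text{and}\quad|Du(x)|\to c_0\quad\text{as }\operatorname{dist}(x,\partial\Omega)\to0,\qquad\inf_\Omega u<b.
\end{equation}
The last inequality stands in for the sign of $u_\gamma$. Every classical solution with $u=b$ and $u_\gamma=c_0$ on $\partial\Omega$ satisfies \eqref{bc}. We call $u$ \emph{$k$-admissible} if $\sigma_j(D^2u+KuI)>0$ for $1\le j\le k$. When an equation is written as a quotient, its denominator is understood not to vanish.

\begin{theorem}\label{thmA}
Let $\Omega\subset\mathbb M^n$ be a bounded domain and $0\le l<k\le n$. Let $u\in C^2(\Omega)$ satisfy \eqref{bc} and
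\begin{equation}\label{quot}
\frac{\sigma_k(D^2u+KuI)}{\sigma_l(D^2u+KuI)}=\frac{C_n^k}{C_n^l}\quad\text{in }\Omega.
\end{equation}
If $Kb<0$, assume also that $u$ is $k$-admissible. Then $Kb<1$, $\Omega$ is a geodesic ball $B_R$, and
\begin{equation}\label{model}
u=b-\frac{c_0}{\sn R}\int_r^R\sn t\,\mathrm dt,\qquad\frac{\sn R}{\sn'R}=\frac{c_0}{1-Kb},
\end{equation}
where $r$ is the distance from the center.
\end{theorem}

For $Kb<0$, formula \eqref{model} can fail without admissibility: $1+\cosh r$ solves \eqref{quot} in $\mathbb H^n$ when $k-l$ is even. For the problem of \cite{GJY} no side condition is needed.

\begin{corollary}\label{cor}
Let $\Omega\subset\mathbb M^n$ be a bounded domain and $1\le k\le n$. Suppose that $u\in C^2(\Omega)$ solves $\sigma_k(D^2u+KuI)=C_n^k$, and that $u\to0$ and $|Du|\to c_0>0$ at $\partial\Omega$. Then $\Omega$ is a geodesic ball and $u$ is radial. In $\mathbb H^n$ its radius satisfies $\tanh R=c_0$, and $u=\frac{\cosh r}{\cosh R}-1$, up to sign when $k$ is even.
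\end{corollary}

The method also applies to sums of Hessian operators. For $\alpha\in[0,1]^n$ define
\begin{equation}\label{Fdef}
F_\alpha=\sum_{j=0}^np_jE_j,\qquad\text{where}\quad\sum_{j=0}^np_jt^j=\prod_{i=1}^n(1-\alpha_i+\alpha_it).
\end{equation}
These are exactly the combinations of $E_0,\dots,E_n$ whose associated polynomial has only real nonpositive roots and equals $1$ at $t=1$.

\begin{theorem}\label{thmB}
Let $\Omega\subset\mathbb M^n$ be a bounded domain. Let $\alpha\ne\beta$ satisfy $0\le\beta_i\le\alpha_i\le1$ for all $i$. Suppose that $u\in C^2(\Omega)$ satisfies \eqref{bc}, $Ku\ge0$ and
\begin{equation}\label{sum}
\frac{F_\alpha(D^2u+KuI)}{F_\beta(D^2u+KuI)}=1\quad\text{in }\Omega.
\end{equation}
Then $Kb<1$, $\Omega$ is a geodesic ball, and \eqref{model} holds.
\end{theorem}

If $\alpha$ has $k$ entries $1$ and the others are $0$, then $F_\alpha=E_k$. Replacing one entry $1$ by $\frac1{1+a}$ gives $(E_k+aE_{k-1})/(1+a)$, and $F_0=1$. Hence \eqref{sum} includes \eqref{quot} and both equations \eqref{CHeq}. So Theorem \ref{thmB} extends the symmetry theorems of \cite{CH,GMY} to arbitrary bounded domains and to sums of any length, and Theorem \ref{thmA} removes the condition $Ku\ge0$ for Hessian quotients. We do not remove that condition for general sums. For $k=1$ and $K=0$, Theorem \ref{thmA} is the result of \cite{GL}; it does not include the distributional formulation of \cite{FZ}.

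As in \cite{GL}, we exhaust $\Omega$ by sublevel sets of $u$. For $k\ge2$ this meets a new difficulty. The boundary term of the Rellich-Pohozaev identity is a polynomial of degree $k-1$ in $D^2u$, while $D^2u$ may be unbounded and the equation may degenerate near $\partial\Omega$. We integrate by parts along the level sets until only their curvatures are left. We then show that the equation yields a closed differential inequality for the curvature integrals, so these stay bounded. The condition $Ku\ge0$ disappears from Theorem \ref{thmA} because our identity needs a maximum principle only for $|Du|^2+Ku^2$, and not for the function $|Du|^2+Ku^2-2u$ of \cite{CH,GJY,GMY}.

Section 2 collects standard formulas and proves the algebraic inequalities for $F_\alpha$. Section 3 concerns the Dirichlet problem and contains the P function and the Rellich-Pohozaev type identity. In Section 4 we estimate the boundary term and prove the theorems.

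\section{Preliminary}
\subsection{Elementary symmetric functions}
Let $B$ be a real symmetric $N\times N$ matrix. We put $\sigma_0=1$, and $\sigma_j=0$ for $j<0$ or $j>N$. The Newton tensors $T_j(B)=(\partial\sigma_{j+1}/\partial B_{pq})$ are polynomials in $B$, with $T_{-1}=0$ and $T_0=I$. They satisfy (see \cite{Reilly74})
\begin{equation}\label{newton}
T_j=\sigma_jI-T_{j-1}B,\qquad\tr T_{j-1}=(N-j+1)\sigma_{j-1},\qquad\tr(T_{j-1}B)=j\sigma_j,
\end{equation}
\begin{equation}\label{shift}
\sigma_j(B+tI)=\sum_{i=0}^jC_{N-i}^{j-i}t^{j-i}\sigma_i(B),\qquad T_j(B+tI)=\sum_{i=0}^jC_{N-1-i}^{j-i}t^{j-i}T_i(B).
\end{equation}
Write $B=\left(\begin{smallmatrix}B'&w\\w^T&B_{NN}\end{smallmatrix}\right)$. Differentiating $\sigma_{j+1}(B)=\sigma_{j+1}(B')+B_{NN}\sigma_j(B')-T_{j-1}(B')w\cdot w$ gives
\begin{equation}\label{block}
T_j(B)e_N=\sigma_j(B')e_N-T_{j-1}(B')w.
\end{equation}
Let $\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}$ be the G\aa rding cone, with $\Gamma_0$ the whole space. On $\Gamma_k$ the tensors $T_0,\dots,T_{k-1}$ are positive definite \cite{CNS}. Thus \eqref{shift} and \eqref{block} show that
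\begin{equation}\label{sub}
B\in\Gamma_k,\ t\ge0\quad\Longrightarrow\quad B'+tI\in\Gamma_{k-1}.
\end{equation}

\subsection{Sums of elementary symmetric functions}
For $\xi,\mu\in\mathbb R^n$ let
\begin{equation}\label{per}
f(\xi,\mu)=\frac1{n!}\sum_{\pi}\prod_{i=1}^n\big(1+\xi_i\mu_{\pi(i)}\big),
\end{equation}
where $\pi$ runs over all permutations of $\{1,\dots,n\}$. If $W$ has eigenvalues $1+\mu_1,\dots,1+\mu_n$, expanding the product gives $F_\xi(W)=f(\xi,\mu)$. The function $f$ is symmetric in $\xi$ and affine in each variable. Subscripts on $f$ denote derivatives in $\xi$, and inequalities between vectors are componentwise. We set
\[
\Gamma(\alpha)=\{W:\ F_\xi(W)>0\ \text{ for all }0\le\xi\le\alpha\}.
\]
This set is open. It equals $\Gamma_k$ when $\alpha$ has $k$ entries $1$ and the others are $0$.

The first lemma is a form of Newton's inequality, with the classical proof. Inequalities of this kind for linear combinations of the $E_j$ are due to Ren \cite{Ren} and to Hu, Ren and Wang \cite{HRW}.

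\begin{lemma}\label{lemN}
For all $\xi,\mu\in\mathbb R^n$ and $i\ne j$,
\[
f_if_j-ff_{ij}\ge0,\qquad f_j-f_i=(\xi_i-\xi_j)f_{ij}.
\]
\end{lemma}
\begin{proof}
Let $h(x,y)=\prod_m(x+\mu_my)$. Then $n!f=\prod_m(\partial_x+\xi_m\partial_y)h$. By Rolle's theorem, a directional derivative of a product of real linear forms in two variables is zero or is again such a product. Hence
\[
\frac1{n!}\prod_{m\ne i,j}(\partial_x+\xi_m\partial_y)h=\frac12(s_0x^2+2s_1xy+s_2y^2)\quad\text{with }s_1^2\ge s_0s_2.
\]
So $f=s_0+s_1(\xi_i+\xi_j)+s_2\xi_i\xi_j$ and $f_if_j-ff_{ij}=s_1^2-s_0s_2$. Both claims follow.
\end{proof}

\begin{lemma}\label{lemD}
For all $j,m$, the quantity $\Delta_{jm}=f\,\partial_{\mu_m}f_j-f_j\,\partial_{\mu_m}f$ is nonnegative. It is positive if $\xi\ge0$, $f_j\ge0$ and $f|_{\xi_j=0}>0$.
\end{lemma}
\begin{proof}
Put $x=\xi_j$ and $y=\mu_m$. Let $\phi$ be the function \eqref{per} in dimension $n-1$, evaluated at the remaining variables. Sorting the permutations by the index $i$ with $\pi(i)=m$, we get
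\begin{equation}\label{expand}
nf=(1+xy)\phi+\sum_{i\ne j}(1+\xi_iy)\big(\phi+(x-\xi_i)\phi_i\big).
\end{equation}
Thus $nf=(1,x)\big(\phi I+\sum_iw_iv_i^T\big)(1,y)^T$, with $w_i=(\phi-\xi_i\phi_i,\phi_i)^T$ and $v_i=(1,\xi_i)^T$. The determinant of the $2\times2$ matrix in the middle is $n^2\Delta_{jm}$. We have $w_i\cdot v_i=\phi$, and Lemma \ref{lemN} for $\phi$ gives
\[
\det(w_i,w_p)=(\xi_p-\xi_i)(\phi_i\phi_p-\phi\phi_{ip}).
\]
By the Cauchy-Binet formula and Lemma \ref{lemN},
\[
n^2\Delta_{jm}=n\phi^2+\sum_{i<p,\ i,p\ne j}(\xi_i-\xi_p)^2(\phi_i\phi_p-\phi\phi_{ip})\ge0.
\]
Suppose that $\xi\ge0$ and $\Delta_{jm}=0$. Then $\phi=0$, and the $\xi_i$ for which $\phi_i\ne0$ all have the same value $\zeta\ge0$. By \eqref{expand}, $f=C(x-\zeta)$ with $C$ independent of $x$. If $f>0$ at $x=0$, then $f_j=C<0$.
\end{proof}

From now on we fix $0\le\beta\le\alpha\le(1,\dots,1)$ with $\beta\ne\alpha$, and $k$ denotes the number of nonzero entries of $\alpha$. By \eqref{Fdef},
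\begin{equation}\label{G}
G:=F_\alpha-F_\beta=\sum_{j=0}^ka_j\sigma_j,\qquad C_n^ka_k=\prod_{\alpha_i>0}\alpha_i-\prod_{\alpha_i>0}\beta_i>0.
\end{equation}
The linearization of $G$ at $W$ and its moments are
\[
A=\sum_{j=0}^ka_jT_{j-1}(W),\qquad t_0=\tr A,\quad t_1=\tr(AW),\quad t_2=\tr(AW^2).
\]

\begin{proposition}\label{alg}
Let $W\in\Gamma(\alpha)$.
\begin{enumerate}
\item[(i)] $F_\xi(W)\ge e^{-n|E_1(W)-1|}F_\alpha(W)$ for $0\le\xi\le\alpha$.
\item[(ii)] $W+dI\in\Gamma_k$ for a constant $d\ge0$ depending only on $\alpha$.
\item[(iii)] If $G(W)=0$, then $A$ is positive definite and
\begin{equation}\label{key}
\tr W\ge n,\qquad t_0\ge t_1,\qquad t_2\ge t_1.
\end{equation}
\end{enumerate}
\end{proposition}
\begin{proof}
On the box $0\le\xi\le\alpha$ we have $f>0$, and we put $\omega_i=f_i/f$. By Lemma \ref{lemN} and $f_{ii}=0$, each $\omega_i$ is nonincreasing in each $\xi_j$. In particular $\omega_i\le\omega_i(0)=E_1(W)-1$. Integrating from $\xi$ to $\alpha$ gives (i).

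Let $\varepsilon$ be the least positive entry of $\alpha$ and $d=(1-\varepsilon)/\varepsilon$. For $j\le k$ choose $\xi\le\alpha$ with $j$ entries $\varepsilon$ and the others $0$. Then $0<F_\xi(W)=\varepsilon^jE_j(W+dI)$, which is (ii).

For (iii), let $\delta=\alpha-\beta$ and $F=F_\alpha(W)=F_\beta(W)>0$. By Rolle's theorem, $\delta\cdot\omega(\xi^*)=0$ at some point $\xi^*$ of the segment from $\beta$ to $\alpha$. Hence
\begin{equation}\label{signs}
\delta\cdot\omega(\beta)\ge0\ge\delta\cdot\omega(\alpha),\qquad\omega(\beta)\ge\omega(\alpha).
\end{equation}
There is also an index $j$ with $\delta_j>0$ and $\omega_j(\xi^*)\ge0$, so $E_1(W)\ge1$. In an eigenbasis of $W$, the matrix $A$ is diagonal with entries
\[
A_m=F\,\partial_{\mu_m}\big(\log f(\alpha,\mu)-\log f(\beta,\mu)\big)=F\int_0^1\sum_i\delta_i\frac{\Delta_{im}}{f^2}(\beta+t\delta,\mu)\,\mathrm dt.
\]
By Lemma \ref{lemD} the integrand is nonnegative, and it is positive at $\xi^*$. So $A_m>0$.

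A single factor $q=1+\xi_i\mu_m$ of \eqref{per} satisfies $\mu_m\partial_{\mu_m}q=\xi_i\partial_{\xi_i}q$ and $\mu_m^2\partial_{\mu_m}q=\mu_mq-\partial_{\xi_i}q$. Therefore
\[
\sum_m\mu_m\partial_{\mu_m}\log f=\xi\cdot\omega,\qquad\sum_m\mu_m^2\partial_{\mu_m}\log f=\sum_m\mu_m-\sum_i\omega_i.
\]
With $\mathbf1=(1,\dots,1)$, these identities give
\begin{align*}
t_0-t_1&=-\sum_mA_m\mu_m=F\big[\beta\cdot(\omega(\beta)-\omega(\alpha))-\delta\cdot\omega(\alpha)\big],\\
t_2-t_1&=\sum_mA_m(\mu_m^2+\mu_m)=F\big[(\mathbf1-\alpha)\cdot(\omega(\beta)-\omega(\alpha))+\delta\cdot\omega(\beta)\big].
\end{align*}
Both are nonnegative by \eqref{signs}.
\end{proof}

\subsection{Hessian operators}
Fix $o\in\mathbb M^n$, taking the pole when $K=1$. With $r$ the distance from $o$, put $X=\sn(r)\partial_r$ and $V=\sn'(r)$. Then $V>0$ on $\mathbb M^n$ and
\begin{equation}\label{XV}
DX=VI,\qquad DV=-KX,\qquad D^2V+KVI=0.
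\end{equation}
For a function $u$ we write $W=D^2u+KuI$. If $u$ is smooth, the Ricci identity shows that $W+dI$ is a Codazzi tensor for every constant $d$. Its Newton tensors are therefore divergence free (see \cite{GJY,GMY}):
\begin{equation}\label{divfree}
\dv T_j(W+dI)=0.
\end{equation}
If $G(W)=0$, then \eqref{newton} gives $AW=G(W)I-\sum_ja_jT_j(W)=-\sum_ja_jT_j(W)$. So for a smooth solution, $A$ and $AW$ are symmetric and
\begin{equation}\label{divA}
\dv A=0,\qquad\dv(AW)=0.
\end{equation}

\subsection{Minkowskian integral formulas}
Let $\Sigma$ be a smooth closed hypersurface with unit normal $\gamma$ and shape operator $\kappa=D\gamma$. Put $H_i=\sigma_i(\kappa)$, and denote the gradient on $\Sigma$ by $\nabla$. The tensors $T_i(\kappa)$ are divergence free on $\Sigma$ \cite{Reilly73}, and $\nabla X^\top=VI-(X\cdot\gamma)\kappa$. This gives the weighted form of Minkowski's formula: for smooth $\Phi$,
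\begin{equation}\label{mink}
\int_\Sigma T_i(\kappa)\nabla\Phi\cdot X^\top\,\mathrm d\sigma=-\int_\Sigma\Phi\big[(n-1-i)VH_i-(i+1)H_{i+1}\,X\cdot\gamma\big]\mathrm d\sigma.
\end{equation}

\subsection{Curvatures of level sets}
Let $\Sigma_s=\{u=b-s\}$ be a compact regular level set of a smooth function. Put $\rho=|Du|$ and $\gamma=Du/\rho$. In an orthonormal frame with $e_n=\gamma$, the blocks of $W$ are
\begin{equation}\label{level}
W'=\rho\kappa+KuI,\qquad w=\nabla\rho.
\end{equation}
As $s$ decreases, $\Sigma_s$ moves with velocity $\gamma/\rho$. Reilly's first variation formula \cite{Reilly73} then reads
\begin{equation}\label{var}
-\frac{\mathrm d}{\mathrm ds}\int_{\Sigma_s}H_i\,\mathrm d\sigma=\int_{\Sigma_s}\frac{(i+1)H_{i+1}-K(n-i)H_{i-1}}\rho\,\mathrm d\sigma.
\end{equation}

\section{Dirichlet problem in space forms}
In this section $\Omega$ is a bounded domain and $u\in C^2(\Omega)$ satisfies
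\begin{equation}\label{dir}
F_\alpha(W)=F_\beta(W)\ne0\ \text{ in }\Omega,\qquad u\to b\ \text{ at }\partial\Omega,\qquad\inf_\Omega u<b.
\end{equation}
We call $u$ \emph{admissible} if $W\in\Gamma(\alpha)$ in $\Omega$. The function $v=(u-b)/V$ tends to $0$ at $\partial\Omega$, so it attains a negative minimum at some $x_0\in\Omega$.

\begin{lemma}\label{adm}
If $Kb\ge0$, then $u$ is admissible.
\end{lemma}
\begin{proof}
The function $u-b-v(x_0)V$ is nonnegative and vanishes at $x_0$. By \eqref{XV},
\begin{equation}\label{touch}
W(x_0)\ge KbI\ge0.
\end{equation}
So at $x_0$ all factors in \eqref{per} are nonnegative for $\xi\in[0,1]^n$. Since $F_\alpha\ne0$, some permutation has all its factors positive when $\xi=\alpha$. These factors stay positive for $0\le\xi\le\alpha$, so $W(x_0)\in\Gamma(\alpha)$.

The set $\{x\in\Omega:W(x)\in\Gamma(\alpha)\}$ is thus nonempty and open. It is closed in $\Omega$ by Proposition \ref{alg}(i), because $F_\alpha(W)$ does not vanish. Hence it is all of $\Omega$.
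\end{proof}

\begin{lemma}\label{bounds}
If $u$ is admissible, then $u\in C^\infty(\Omega)$, $Kb<1$, and $u<b$ and $Ku<1$ in $\Omega$.
\end{lemma}
\begin{proof}
By Proposition \ref{alg}(iii), the equation $G(W)=0$ is elliptic with respect to $u$. A $C^2$ solution of a smooth elliptic equation is smooth \cite[Lemma 17.16]{GT}. From \eqref{XV} and \eqref{divA},
\[
\dv(V^2ADv)=V(t_1-Kb\,t_0),\qquad\dv(V^2Dv)=V(\tr W-nKb).
\]
If $Kb\ge1$, the first expression is nonpositive by \eqref{key}. The strong maximum principle at $x_0$ then makes $v$ a negative constant, which is impossible. So $Kb<1$. Now the second expression is positive, so $v$ has no interior maximum, and $u<b$.

For $K\ge0$ it follows that $Ku<1$. For $K=-1$, we have $A^{ij}u_{ij}=t_1+ut_0\le(1+u)t_0$, and $1+u\to1+b>0$ at $\partial\Omega$. The strong maximum principle gives $1+u>0$.
\end{proof}

P functions for Hessian equations go back to Philippin and Safoui \cite{PS}. The one we need has no linear term in $u$.

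\begin{lemma}\label{Pf}
Let $u$ be admissible. Assume that the equation is \eqref{quot}, or that $Ku\ge0$. Then $P=|Du|^2+Ku^2$ satisfies $A^{ij}P_{ij}>0$ in $\Omega$.
\end{lemma}
\begin{proof}
We have $DP=2WDu$. By \eqref{divA},
\[
\tfrac12A^{ij}P_{ij}=\dv(AWDu)=\tr\big(AW(W-KuI)\big)=t_2-Ku\,t_1.
\]
For \eqref{quot}, $G=E_k-E_l$ and $t_1=(k-l)E_k>0$. Hence $t_2-Ku\,t_1\ge(1-Ku)t_1>0$. If $Ku\ge0$, then
\[
t_2-Ku\,t_1=(1-Ku)t_2+Ku(t_2-t_1)>0,
\]
because $A>0$ and $W\ne0$ imply $t_2>0$.
\end{proof}

We turn to the Rellich-Pohozaev type identity. Put
\[
Z=c_0^2+Kb^2-P,\qquad Y=(1-Ku)X-VDu,\qquad\Omega_s=\{x\in\Omega:u<b-s\}.
\]
For $s>0$, the closure of $\Omega_s$ is a compact subset of $\Omega$.

\begin{lemma}\label{poho}
Let $u$ be admissible, let $s>0$, and let $b-s$ be a regular value of $u$. Then
\begin{equation}\label{identity}
\int_{\Omega_s}V\big[Z(t_0-t_1)+2(b-s-u)(t_2-t_1)\big]\mathrm dx=\int_{\Sigma_s}Z\,A\gamma\cdot Y\,\mathrm d\sigma.
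\end{equation}
\end{lemma}
\begin{proof}
Consider the symmetric tensor $S=ZA-2(b-s-u)AW$. By \eqref{divA} and $DZ=-2WDu$,
\[
\dv S=A\,DZ+2AWDu=0.
\]
By \eqref{XV},
\[
D_iY_j=V(\delta_{ij}-W_{ij})+K(X_iu_j-u_iX_j),
\]
and the last term is antisymmetric. Hence $\dv(SY)=V\tr\big(S(I-W)\big)$, which is the integrand on the left of \eqref{identity}. On $\Sigma_s$ we have $S=ZA$, and the divergence theorem finishes the proof.
\end{proof}

Testing $S$ against $X$ instead of $Y$ gives the Rellich-Pohozaev identities of \cite{CH,GJY,GMY}. For the Laplacian in $\mathbb R^n$, \eqref{identity} is the identity of Magnanini and Poggesi \cite{MP}. Related identities for the Euclidean $k$-Hessian equation appear in \cite{BNST,GMPP}.

\section{Overdetermined problem in space forms}
Let now $u$ be an admissible solution of \eqref{dir} which satisfies \eqref{bc}. Since $u<b$ in $\Omega$, the sets $\Omega\setminus\Omega_s$ lie in any given neighbourhood of $\partial\Omega$ when $s$ is small. Hence
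\begin{equation}\label{unif}
\sup_{\Sigma_s}|\rho-c_0|\to0\quad\text{as }s\to0.
\end{equation}
Fix $s_0\in(0,b-\inf u)$ such that $c_0/2\le\rho\le2c_0$ on $\Omega\setminus\Omega_{s_0}$. For $0<s\le s_0$, the level set $\Sigma_s=\partial\Omega_s$ is a smooth closed hypersurface, possibly disconnected. Below, $C$ denotes constants which may depend on $u$ and $\Omega$, but not on $s$.

\begin{lemma}\label{curv}
For $0<s\le s_0$,
\[
\sum_{i=0}^{k-1}\int_{\Sigma_s}|H_i|\,\mathrm d\sigma\le C.
\]
\end{lemma}
\begin{proof}
By Proposition \ref{alg}(ii), $\widehat W=W+dI\in\Gamma_k$. Choose a constant $L$ such that $\tau:=L\rho-Ku-d\ge0$ on $\Omega\setminus\Omega_{s_0}$, and put $\widehat\kappa=\kappa+LI$. The function $\tau$ is bounded, and \eqref{level} gives
\begin{equation}\label{hat}
\widehat W'=\rho\widehat\kappa-\tau I.
\end{equation}
By \eqref{sub}, $\widehat\kappa\in\Gamma_{k-1}$. So the following quantities are nonnegative for $0\le i\le k-1$ and $0\le j\le k$:
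\[
J_i(s)=\int_{\Sigma_s}\sigma_i(\widehat\kappa)\,\mathrm d\sigma,\qquad m_j(s)=\int_{\Omega_s}\sigma_j(\widehat W)\,\mathrm dx.
\]
Let $\Lambda_i=1+J_0+\dots+J_i$ and $\Lambda_{-1}=1$. By \eqref{shift},
\begin{equation}\label{HL}
\int_{\Sigma_s}|H_i|\,\mathrm d\sigma\le C\Lambda_i\qquad(0\le i\le k-1).
\end{equation}
It is therefore enough to bound $\Lambda_{k-1}$.

We first show that the equation controls $J_{k-1}$ by the lower order integrals. By \eqref{newton} and \eqref{divfree},
\[
\dv\big(T_{j-1}(\widehat W)Du\big)=j\sigma_j(\widehat W)-(n-j+1)(Ku+d)\sigma_{j-1}(\widehat W).
\]
By \eqref{block}, the flux of this field through $\Sigma_s$ is $\int_{\Sigma_s}\rho\,\sigma_{j-1}(\widehat W')\,\mathrm d\sigma$. Expanding this by \eqref{hat} and \eqref{shift}, we find
\begin{equation}\label{flux}
\Big|jm_j-\int_{\Sigma_s}\rho^j\sigma_{j-1}(\widehat\kappa)\,\mathrm d\sigma\Big|\le C(m_{j-1}+\Lambda_{j-2})\qquad(1\le j\le k).
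\end{equation}
Since $m_0\le|\Omega|$, induction gives $m_j\le C\Lambda_{j-1}$ for $0\le j\le k$.

Now $a_k\ne0$ in \eqref{G}. So, by \eqref{shift}, the equation $G(W)=0$ expresses $\sigma_k(\widehat W)$ as a linear combination of $\sigma_0(\widehat W),\dots,\sigma_{k-1}(\widehat W)$ with constant coefficients. This improves the bound for $m_k$ to
\[
m_k\le C(m_0+\dots+m_{k-1})\le C\Lambda_{k-2}.
\]
Inserting this in \eqref{flux} with $j=k$ and using $\rho\ge c_0/2$, we obtain $J_{k-1}\le C\Lambda_{k-2}$. Thus
\begin{equation}\label{close}
\Lambda_{k-1}\le C\Lambda_{k-2}.
\end{equation}
For $k=1$ this proves the lemma. For $k\ge2$, the function $\Lambda_{k-2}-1$ is a linear combination, with constant coefficients, of the integrals $\int_{\Sigma_s}H_i\,\mathrm d\sigma$ with $i\le k-2$. By \eqref{var}, \eqref{HL} and \eqref{close},
\[
\Big|\frac{\mathrm d}{\mathrm ds}\Lambda_{k-2}\Big|\le C\Lambda_{k-1}\le C\Lambda_{k-2}\quad\text{on }(0,s_0].
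\]
Hence $\Lambda_{k-2}(s)\le e^{Cs_0}\Lambda_{k-2}(s_0)$, and \eqref{close} bounds $\Lambda_{k-1}$.
\end{proof}

The boundary term in \eqref{identity} also involves the mixed derivatives $\nabla\rho$, about which \eqref{bc} says nothing. The next lemma removes them.

\begin{lemma}\label{bdry}
For $0<s\le s_0$,
\[
\Big|\int_{\Sigma_s}Z\,A\gamma\cdot Y\,\mathrm d\sigma\Big|\le C\sum_{i=0}^{k-1}\int_{\Sigma_s}\big(s+|\rho-c_0|\big)|H_i|\,\mathrm d\sigma.
\]
\end{lemma}
\begin{proof}
It suffices to prove the bound with $A$ replaced by $T_j(W)$, where $0\le j\le k-1$. On $\Sigma_s$ the function $u=b-s$ is constant and $Y^\top=(1-Ku)X^\top$. By \eqref{block} and \eqref{level},
\begin{equation}\label{split}
Z\,T_j(W)\gamma\cdot Y=Z\sigma_j(W')\,Y\cdot\gamma-(1-Ku)\,Z\,T_{j-1}(W')\nabla\rho\cdot X^\top.
\end{equation}
Also $Z=z(\rho)$ on $\Sigma_s$, where
\[
z(t)=c_0^2-t^2+Kb^2-K(b-s)^2,\qquad|z(t)|\le C(s+|t-c_0|)\quad\text{for }\tfrac{c_0}2\le t\le2c_0.
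\]
The field $Y$ is bounded on $\Omega\setminus\Omega_{s_0}$, and $|\sigma_j(W')|\le C\sum_{i\le j}|H_i|$ by \eqref{shift}. So the first term on the right of \eqref{split} satisfies the required bound.

For the second term let $\Phi_i=\int_{c_0}^\rho z(t)t^i\,\mathrm dt$. Then $|\Phi_i|\le C(s+|\rho-c_0|)$, and \eqref{shift} gives
\[
Z\,T_{j-1}(W')\nabla\rho=\sum_{i=0}^{j-1}C_{n-2-i}^{j-1-i}(Ku)^{j-1-i}\,T_i(\kappa)\nabla\Phi_i.
\]
The coefficients are bounded, and they are constant on $\Sigma_s$. By \eqref{mink},
\[
\Big|\int_{\Sigma_s}T_i(\kappa)\nabla\Phi_i\cdot X^\top\,\mathrm d\sigma\Big|\le C\int_{\Sigma_s}|\Phi_i|\big(|H_i|+|H_{i+1}|\big)\mathrm d\sigma.
\]
Since $i+1\le j\le k-1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thmA} and \ref{thmB}]
Equation \eqref{quot} is the case of \eqref{sum} in which the first $k$ entries of $\alpha$ and the first $l$ entries of $\beta$ are $1$, and the others are $0$. In Theorem \ref{thmB}, the condition $Ku\ge0$ implies $Kb\ge0$. So in both theorems $u$ is admissible, by hypothesis or by Lemma \ref{adm}, and all the lemmas above apply. In particular $Kb<1$.

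By Lemma \ref{Pf}, $P$ has no interior maximum. By \eqref{bc}, $P\to c_0^2+Kb^2$ at $\partial\Omega$. Hence
\[
Z>0\quad\text{in }\Omega.
\]
By \eqref{key}, both terms on the left of \eqref{identity} are then nonnegative in $\Omega_s$. So the left-hand side is nonnegative, and it does not decrease as $s$ decreases. By \eqref{unif} and Lemmas \ref{curv} and \ref{bdry}, the right-hand side tends to $0$ as $s\to0$. Therefore both sides vanish for all $s\in(0,s_0]$, and $t_0=t_1=t_2$ in $\Omega$. This gives
\[
\tr\big(A(W-I)^2\big)=t_2-2t_1+t_0=0.
\]
Since $A$ is positive definite, $D^2u+KuI=I$ in $\Omega$.

We conclude by the usual Obata type argument, as in \cite{GMY}. Let $p$ be a minimum point of $u$ and $R=\operatorname{dist}(p,\partial\Omega)$. Along each unit speed geodesic from $p$ we have $u''+Ku=1$ and $u'(0)=0$. Hence $u=\varphi(r)$ in $B_R(p)$, where $r$ now denotes the distance from $p$, and
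\[
\varphi'(r)=(1-Ku(p))\sn r,\qquad1-K\varphi(r)=(1-Ku(p))\sn'r.
\]
The sphere $\partial B_R(p)$ meets $\partial\Omega$, so $\varphi(R)=b$. Since $u<b$ in $\Omega$, no point of this sphere lies in $\Omega$. As $\Omega$ is connected, $\Omega=B_R(p)$. Finally $\varphi'(R)=c_0$, and \eqref{model} follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The function $u$ is not identically zero. If $\inf u<0$, apply Theorem \ref{thmA} with $b=0$ and $l=0$. Otherwise $\inf(-u)<0$, and the argument for \eqref{touch}, applied to $-u$, gives a point where $W\le0$. Since $\sigma_k(W)>0$, the integer $k$ is even. Then $-u$ solves the same equation, and Theorem \ref{thmA} applies to $-u$.
\end{proof}

\begin{remark}
Uniform convergence of $|Du|$ can be weakened. Lemmas \ref{curv} and \ref{bdry} use only positive upper and lower bounds for $|Du|$ near $\partial\Omega$, and the inequality $Z>0$ uses only $\limsup|Du|\le c_0$. So both theorems remain true if the condition $|Du|\to c_0$ in \eqref{bc} is replaced by
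\[
0<\liminf_{x\to\partial\Omega}|Du|,\qquad\limsup_{x\to\partial\Omega}|Du|\le c_0,\qquad\liminf_{s\to0}\sum_{i=0}^{k-1}\int_{\Sigma_s}\big||Du|-c_0\big|\,|H_i|\,\mathrm d\sigma=0.
\]
\end{remark}

\end{document}
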